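\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\SCM}{\mathtt{SCM}}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\allowdisplaybreaks

\begin{document}
\title{Matching While Learning on Both Sides}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a platform that repeatedly pairs $n$ workers with $n$ clients. Every agent has a hidden type and stays for order $N$ periods, and the platform sees only a noisy outcome of each match. Johari, Kamble and Kanoria found the optimal regret when the types on one side are known, and left two-sided uncertainty open. We solve the two-sided problem for finitely many types and outcome laws of full support. The optimal regret per match is $(C(\beta)+o(1))\log N/N$, where $\beta=\min\{1,\log n/\log N\}$ and $C(\beta)$ is the value of an explicit linear program. This holds for all $n\ge\log^4N$ when the shadow prices are unique, and for all $n\ge N^2$ otherwise. Because one match can test two agents, $C(\beta)$ can be as small as half the sum of the two one-sided constants. A market of size $\sqrt N$ always realizes the full saving, and this exponent is sharp. When $C(\beta)=0$ we obtain regret $O(1/N)$, which improves the known $O(\log\log N/N)$ bound even in the one-sided case. Our algorithm, Shared Confirmation Matching ($\SCM$), attains $C(\beta)$ without knowing the type frequencies or the type of any agent.
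\end{abstract}

\section{Introduction}
Platforms that pair their users repeatedly must find out whom they are pairing. Labor markets, tutoring services and review systems learn about a participant from the outcomes of that participant's matches, and they must do so before the participant leaves. A partner used in an experiment is unavailable to everyone else, so learning and allocation have to be designed together.

In this paper, we study this problem when \emph{both} sides of the market are unknown. There are $n$ workers and $n$ clients at all times. Each has a hidden type, stays for order $N$ periods, and is then replaced. In every period the operator chooses a matching and observes one random outcome per pair. The goal is to lose as little as possible against an operator who sees all types.

Closest to our work is the paper of Johari, Kamble and Kanoria \cite{jkk}, who solve the one-sided problem in a continuum market with unique shadow prices. They show that the optimal regret is $(C+o(1))\log N/N$ for an explicit $C$, and they achieve $O(\log\log N/N)$ when $C=0$. Once capacity is priced, each worker in their model is a separate bandit problem of the kind solved in \cite{ata}. They list two-sided uncertainty as an open direction, and expect shadow prices to remain the right tool \cite[Sec.~9]{jkk}.

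Three new difficulties arise with two unknown sides. First, there is no reliable reference. A newcomer is tested against partners whose types were inferred from earlier partners, so errors can pass from one generation to the next. Second, an outcome is evidence about two agents. The learning problems of different agents therefore remain coupled after capacity has been priced. Third, two agents can share an experiment only if one waits for the other, and it is risky to keep using an unconfirmed agent while it waits.

Other work on matching with short-lived participants also takes one side as known \cite{hsu,mx}, as does the large-supply model of \cite{kz}. Matching bandits allow uncertainty about all participants \cite{sentenac,jagadeesan,tang,pagare}, as does online team formation \cite{team}, but there the population is fixed. That waiting thickens a market is well understood when types are known \cite{alo}. In our setting, thickness lowers the cost of information.

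Our main contributions are the following.
\begin{enumerate}
\item We determine the optimal regret under two-sided uncertainty, including its leading constant $C(\beta)$. The lower bound holds for every policy. The matching upper bound is achieved by $\SCM$, which does not know the type frequencies.
\item We find the exact effect of market size. With unique prices, $C(0)$ is the sum of the two one-sided constants. In general $C(\beta)$ falls by a factor of at most two as $\beta$ grows, and it is constant for $\beta\ge1/2$. An example shows that both the factor and the threshold are sharp.
\item Two of our results also go beyond \cite{jkk} when one side is known. The regret is $O(1/N)$ when the constant vanishes, and large markets need no uniqueness assumption on prices.
\end{enumerate}

We build on several known ideas. Guessing a type and then confirming it goes back to Chernoff \cite{chernoff}, and charging the confirmation at shadow prices is due to \cite{jkk}. Our lower bound uses the change of measure of \cite{lr,ata,gl}. Computing prices from an empirical distribution after a short learning phase is used for queueing control in \cite{hlh,huang}. The new ingredients are an age constraint in the lower bound, a queue through which agents share experiments, and a proof that label errors do not accumulate.

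Section~\ref{sec:examples} gives motivating examples and Section~\ref{sec:model} states the model. Section~\ref{sec:alg} develops the algorithm, Section~\ref{sec:perf} states its guarantees, and Section~\ref{sec:worked} solves an instance in closed form. Section~\ref{sec:conc} concludes. Proofs are in the appendices.

\section{Motivating Examples}\label{sec:examples}
\textbf{Online Labor Markets:} Freelancers (workers) carry out tasks for recurring employers (clients). A poor rating may mean that the freelancer lacks a skill or that the employer's tasks are hard.

\textbf{Tutoring:} Tutors (workers) meet students (clients) for a sequence of sessions. A test score reflects both the tutor's method and the student's preparation, and neither is known at enrollment.

\textbf{Content Review:} Reviewers (workers) examine items from recurring sources (clients). Whether an item is flagged depends on the reviewer's expertise and on the kind of material the source produces.

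In each case, a single outcome must be attributed to two participants who will both eventually leave.

\section{System Model}\label{sec:model}
\subsection{Agents and Types}
Periods are indexed by the integers, and control starts at $t=1$. Each side has $n$ \emph{seats}, and each seat always holds one agent. There are $\kappa$ types in total. They are divided into \emph{classes}, each belonging to one side. The operator sees an agent's class but not its type.

Class $\sigma$ has $n_\sigma$ seats. The shares $\nu_\sigma>0$ sum to one on each side, and we allow for rounding by requiring only $|n_\sigma-\nu_\sigma n|\le4$. An agent of class $\sigma$ stays for $h_\sigma N$ periods, where $h_\sigma$ is a positive integer, and is then replaced. The replacement times of each seat have an independent uniform \emph{phase} modulo $h_\sigma N$. The operator knows the phases. An agent has age $1$ in its first period.

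Each agent of class $\sigma$ independently has type $i\in\sigma$ with probability $\pi_i>0$. We define
\[
\rho_i\triangleq\nu_\sigma\pi_i,\qquad\lambda_i\triangleq\rho_i/h_\sigma .
\]
Thus about $\rho_in$ agents of type $i$ are present, and they arrive at rate about $\lambda_in/N$. Let $X(t)$ be the vector of type counts in period $t$. Throughout, $i$ and $k$ denote types on one side, which may be either side, and $j$ denotes a type on the other.

\subsection{Matching and Outcomes}
In each period the operator chooses a perfect matching between the sides, using past outcomes and possibly random bits. A match between types $i$ and $j$ produces an independent outcome with known law $P_{ij}=P_{ji}$ on a finite set. The payoff is a known function of the outcome and the two classes, with values in $[0,1]$. Its mean is $w_{ij}=w_{ji}$.

We assume that every $P_{ij}$ has full support. We also assume that distinct types $i,k$ of the same class satisfy $P_{ij}\ne P_{kj}$ for some $j$, since otherwise they can be merged. For such types, write
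\[
D_j(i,k)\triangleq\mathrm{KL}(P_{ij}\,\|\,P_{kj}),
\]
and let $D_{\min}>0$ be a lower bound on the nonzero values. Logarithms are natural.

\subsection{Regret}
Call a vector $\xi\ge0$ of type masses \emph{balanced} if the two sides have equal total mass. Its full-information value is
\begin{equation}\label{eq:V}
V(\xi)\triangleq\max\Big\{\sum f_{ij}w_{ij}:\ f\ge0\text{ has marginals }\xi\Big\},
\end{equation}
where the sum is over worker--client pairs of types. Let $\mathrm{reg}(t)$ be $V(X(t))$ minus the sum of $w_{ij}$ over the matches made in period $t$. We define
\begin{equation}
R_T\triangleq\frac{N}{nT}\sum_{t=1}^T\E\,\mathrm{reg}(t),\qquad R\triangleq\limsup_{T\to\infty}R_T .
\end{equation}
The long-run regret per match is then $R/N$.

We fix the instance $(\nu,h,\pi,P,w)$ and let $N$ grow. The letters $K$ and $c$ denote positive constants that depend only on the instance and may change from line to line. All statements are for sufficiently large $N$, uniformly in $n$.

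\subsection{Discussion of the Model}
A class with a single type consists of known agents. Leaving an agent unmatched is modeled by a known class with zero payoff and an uninformative outcome. If all client classes are known and $n\to\infty$, we recover the setting of \cite{jkk}, with success probabilities restricted to $(0,1)$. We do not require any class to be known.

\section{Optimal Matching}\label{sec:alg}
We first record the structure of the problem with known types. We then derive the program that defines $C(\beta)$, and build an algorithm around its solution.

\subsection{With Known Types}
The dual of (\ref{eq:V}) minimizes $\langle u,\xi\rangle$ subject to
\[
\Delta^u_{ij}\triangleq u_i+u_j-w_{ij}\ge0\quad\text{for all }i,j .
\]
We fix one coordinate of $u$ at zero, which removes the trivial shift between the two sides. Let $\cU$ be the set of optimal prices at $\xi=\rho$. Let $F_{ij}(\xi)$ be the largest value of $f_{ij}$ among optimal flows for $\xi$. The \emph{efficient pairs} are
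\[
\cE\triangleq\{(i,j):F_{ij}(\rho)>0\},
\]
regarded as a symmetric relation. We put $\cE(i)\triangleq\{j:(i,j)\in\cE\}$, which is nonempty.

The algorithm gives each agent a \emph{label}, which is a guess of its type. Some wrong labels cannot be exposed by efficient matches.

\begin{definition}
Type $k$ \emph{mimics} type $i$ if they have the same class and $P_{kj}=P_{ij}$ for all $j\in\cE(i)$. If moreover $\cE(k)\cap\cE(i)=\emptyset$, then $k$ is a \emph{rival} of $i$. The set of rivals of $i$ is $\cB(i)$. Label $i$ is \emph{valid} for type $k$ if $k$ mimics $i$ and is not a rival of $i$. $\Diamond$
\end{definition}

A correct label is always valid. Rivals are the errors that are both invisible and harmful.

\begin{lemma}\label{lem:static}
(a) $\cU$ is a polytope. It consists of the feasible prices with $\Delta^u=0$ on $\cE$. It contains a point $u^\circ$ whose slacks $\Delta^\circ$ are positive off $\cE$.

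(b) There is $\gamma>0$ such that every balanced $\xi$ with $\|\xi-\rho\|\le\gamma$ satisfies $V(\xi)=\min_{u\in\cU}\langle u,\xi\rangle$. For such $\xi$, we have $F_{ij}(\xi)\ge\gamma$ on $\cE$ and $F_{ij}(\xi)\le K\|\xi-\rho\|$ off $\cE$.

(c) If label $i$ is valid for $k$, then $u_k=u_i$ for all $u\in\cU$. If also label $j$ is valid for $j'$ and $(i,j)\in\cE$, then $(k,j')\in\cE$. $\Diamond$
\end{lemma}
\begin{proof}See Appendix A.\end{proof}

\subsection{With Hidden Types}
For each \emph{ordered} pair $(i,j)$ of types on opposite sides, let $x_{ij}\ge0$. It represents the rate, in units of $(n/N)\log N$, of matches whose younger member has type $i$ and whose older member has type $j$. The cost of these matches is
\[
\Psi(x)\triangleq\max_{u\in\cU}\sum_{(i,j)}x_{ij}\Delta^u_{ij}.
\]
This function is monotone, positively homogeneous and Lipschitz. For $\beta\in[0,1]$, we define
\begin{align}
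C(\beta)\triangleq\min_{x\ge0}\ \ &\Psi(x)\label{eq:C}\\
\text{s.t.}\ \ &\sum_j(x_{ij}+x_{ji})D_j(i,k)\ge\lambda_i,\label{eq:total}\\
&\sum_jx_{ij}D_j(i,k)\ge(1-\beta)\lambda_i,\label{eq:urgent}
\end{align}
where both constraints range over all $i$ and all $k\in\cB(i)$.

To interpret the program, note that an agent needs about $\log s$ units of evidence against each rival by age $s$. Constraint (\ref{eq:total}) is this requirement at $s=N$, and it credits a match to both members. If $n=N^\beta$, an agent remains the youngest in the market for about $N^{1-\beta}$ periods. Constraint (\ref{eq:urgent}) is the requirement at that age.

\begin{lemma}\label{lem:C}
(a) $C$ is finite, nonincreasing, convex and piecewise linear. Some minimizer vanishes on $\cE$.

(b) $C(\beta)=C(1)$ for $\beta\ge1/2$, and $C(0)\le2C(1)$.

(c) $C(\beta)=0$ if and only if no type has a rival. If the types on one side have no rivals, then $C$ is constant.

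(d) If $\cU$ is a single point, then $C(0)=\sum_i\lambda_iC_i$. Here $C_i$ is the minimum of $\sum_j\alpha_j\Delta^\circ_{ij}$ over $\alpha\ge0$ with $\sum_j\alpha_jD_j(i,k)\ge1$ for all $k\in\cB(i)$. $\Diamond$
\end{lemma}
\begin{proof}See Appendix B.\end{proof}

The number $C_i$ is the price-adjusted bandit constant of \cite{ata,jkk}. Thus $C(0)$ is the cost of learning each side as if the other were known. From now on, $\beta\triangleq\min\{1,\log n/\log N\}$.

\subsection{Calibration Module}
The algorithm starts from labels produced by the following module. To \emph{deal} the seats into groups, we sort each side by class and distribute its seats in round-robin order, starting from the first group.

\underline{\textsf{Calibration:}} Deal the seats into $\lfloor n/\log^2N\rfloor$ numbered groups. Match every worker seat $\lceil\log^2N\rceil$ times with every client seat in the same or an adjacent group. Call an agent an \emph{incumbent} if it is present throughout. For each tested pair of incumbents, estimate its law by the nearest of the laws $P_{ij}$.

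Label the incumbents of the first group in any way that respects classes, uses every type, and reproduces the estimated laws within that group. Label each later group so as to respect classes and reproduce its estimated laws against the preceding group. Agents who arrived during calibration are called \emph{strays}, and get arbitrary labels in their classes. $\Diamond$

A \emph{symmetry} is a class-preserving permutation $\phi$ of the types with $P_{\phi(i)\phi(j)}=P_{ij}$ for all $i,j$.

\begin{lemma}\label{lem:cal}
Let $\log^4N\le n\le N^3$. Calibration takes $T_0\le K\log^4N$ periods. With probability at least $1-N^{-2}$, there is a symmetry $\phi$ such that every incumbent of type $i$ gets label $\phi(i)$. $\Diamond$
\end{lemma}
\begin{proof}See Appendix C.\end{proof}

\subsection{Shared Confirmation}
The algorithm has one parameter $\eta\in(0,1/4]$. We set
\begin{gather*}
L=\eta^{-2},\qquad L_1=\lceil\eta^{-3}\rceil,\qquad A=\kappa^2L_1,\\
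W=\big\lceil\max\{\log^5N,\ (N/n)\log^3N\}\big\rceil .
\end{gather*}
An agent \emph{probes} label $j$ in a period if it requests a partner with that label. If $n>N^3$, we first deal the seats into $\lfloor n/N^2\rfloor$ markets and run the algorithm separately in each.

\underline{\textbf{\textsf{Shared Confirmation Matching ($\SCM$):}}} Divide time into epochs of $N^2$ periods, and start each epoch afresh.
\begin{enumerate}
\item (\textbf{Calibration}) Run the module. The agents present at its end keep their labels and never probe during the epoch. Let $n\hat\rho$ be their label counts, and define $\hat\lambda$ accordingly.

\item (\textbf{Planning}) Take $\{(i,j):F_{ij}(\hat\rho)\ge\eta\}$ as $\cE$, and derive $\cU$ and the sets $\cB(i)$ from it. Find a minimizer $\hat x$ of (\ref{eq:C}), with $\hat\lambda$ in place of $\lambda$, that vanishes on $\cE$. Set
\[
q_{ij}=\Big\lceil\frac{(1+4\eta)\hat x_{ij}\log N}{\hat\lambda_i}\Big\rceil,\quad Q=\max_i\sum_jq_{ij}.
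\]
Set $r=\lceil2\log N/D_{\min}\rceil$ if some type has a rival, and $r=0$ otherwise.

\item (\textbf{Matching}) Agents arriving after calibration are \emph{newcomers}. Their labels and probes follow the trial procedure below. The \emph{queue} of label $j$ consists of the non-probing agents with label $j$ and age in $(A+Q,W]$. In each period, do the following in order.
\begin{enumerate}
\item[(a)] Serve the \emph{planned} probes of each label by uniform draws without replacement from its queue.
\item[(b)] Serve the other probes of each label by uniform draws without replacement from all remaining non-probing agents with that label.
\item[(c)] Choose $(i,j)\in\cE$ uniformly. For the label counts of the remaining agents, take an integral optimal flow that maximizes $f_{ij}$. Fill its places uniformly at random within each label.
\end{enumerate}
\end{enumerate}
If a step cannot be carried out, match arbitrarily until the epoch ends. $\Diamond$

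The flow in (c) exists because transportation polytopes with integer marginals have integral vertices. All linear programs used have a size that depends only on $\kappa$.

A newcomer runs a sequence of \emph{trials}, whose labels cycle through its class in a fixed order. The first begins on arrival, and each later one begins in the period after a rejection.

\underline{\textsf{Trial with label $i$:}} For each $k\ne i$ in the class, write
\[
\ell_{jk}(y)=\log\frac{P_{ij}(y)}{P_{kj}(y)},\qquad I_k=\sum_jq_{ij}D_j(i,k).
\]
In the sums below, $j$ is the partner's label and $y$ is the outcome.
\begin{enumerate}
\item (\textbf{Screening}) Probe each opposite label $L_1$ times, in consecutive periods.

\item (\textbf{Confirmation}) The trial is \emph{regular} if screening ends by age $A$. A regular trial makes $q_{ij}$ planned probes of each $j$, at consecutive ages starting from $A+1$, in an order that depends only on $i$. Let $Z_k$ be the sum of $\ell_{jk}(y)$ over the planned probes of other agents that this agent serves. At the end of age $W$, the trial passes its \emph{checkpoint} if
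\begin{equation}\label{eq:check}
(1-2\eta)I_k+Z_k\ge(1+\eta)\log N
\end{equation}
for all $k\in\cB(i)$. If it fails, it immediately performs an \emph{audit}, which consists of $r$ probes of each opposite label in consecutive periods. A trial that is not regular makes no planned probes and has no checkpoint. It performs an audit right after screening.

\item (\textbf{Monitoring}) The agent's own probes and its matches in step (c) are \emph{monitored}. Let $S_k$ and $J_k$ be the sums of $\ell_{jk}(y)$ and of $D_j(i,k)$ over the monitored matches of the trial. At any stage, the trial is rejected as soon as
\begin{equation}\label{eq:reject}
S_k\le(1-\eta)J_k-L\quad\text{for some }k.\quad\Diamond
\end{equation}
\end{enumerate}

An agent thus collects its urgent evidence through its own probes, and the rest by serving the probes of younger agents. It keeps working while in the queue, since step (c) matches it whenever it is not drawn.

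\section{Performance Analysis}\label{sec:perf}
\subsection{Preliminaries}
All results in this section use the following assumption.

\begin{assumption}\label{as:size}
We have $n\ge\log^4N$. Moreover, either $\cU$ is a single point or $n\ge N^2$. $\Diamond$
\end{assumption}

Prices are unique whenever $\cE$ is connected. This holds if no proper nonempty set of worker types has the same mass as a set of client types, which corresponds to the generalized imbalance condition of \cite{jkk}.

For $u\in\cU$, let $\Gamma^u(t)$ be the sum of $\Delta^u$ over the matches of period $t$, evaluated at the true types. We write $\Gamma(t)$ when $u=u^\circ$. Let
\[
G(t)\triangleq\max_{u,u'\in\cU}\langle u-u',X(t)\rangle\ge0 .
\]

\begin{lemma}\label{lem:loss}
For every policy and every $u\in\cU$, we have $\mathrm{reg}(t)\le\Gamma^u(t)$ and
\[
\E\,\Gamma^u(t)\le\E\,\mathrm{reg}(t)+\E\,G(t)+Kn/N^2 .
\]
Moreover, $\E\,G(t)\le Kn/N$. $\Diamond$
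\end{lemma}
\begin{proof}See Appendix D.\end{proof}

\subsection{Regret Performance}
We begin with the lower bound.

\begin{theorem}\label{thm:lower}
Every policy, including one that knows $\pi$, satisfies
\[
R_T\ge C(\beta)\log N-K\log\log N
\]
for all $T\ge N^2$. $\Diamond$
\end{theorem}
\begin{proof}See Appendix D.\end{proof}

The next theorem shows that $\SCM$ attains this bound to leading order.

\begin{theorem}\label{thm:upper}
Under $\SCM$ with $\eta=(\log N)^{-1/4}$,
\[
R\le C(\beta)\log N+K(\log N)^{3/4}.\quad\Diamond
\]
\end{theorem}
\begin{proof}See Appendix E.\end{proof}

The proof of Theorem~\ref{thm:lower} treats the types of all of an agent's partners as known. Hence uncertainty about partners costs nothing at leading order. When there are no rivals, more is true.

\begin{theorem}\label{thm:bounded}
Suppose that no type has a rival. There is $\eta_0>0$, depending only on the instance, such that $\SCM$ with $\eta=\eta_0$ has $R\le K$.

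Conversely, if $\cU$ is a single point and some class $\sigma$ has $\bigcap_{i\in\sigma}\cE(i)=\emptyset$, then every policy has $R\ge c$. $\Diamond$
\end{theorem}
\begin{proof}See Appendix E.\end{proof}

Rivals require exact equalities between outcome laws. These occur in skill-based models, where a match tests only some of an agent's skills. For generic laws there are no rivals, and the regret per match is $O(1/N)$.

\section{A Worked Example}\label{sec:worked}
We show that both parts of Lemma~\ref{lem:C}(b) are sharp. Each side has a known class of \emph{veterans}, with mass $0.6$. Each side also has a hidden class made up of \emph{novices}, with mass $0.3$, and \emph{experts}, with mass $0.1$. All lifetimes are $N$. The outcome is a Bernoulli payoff with the following mean.
\begin{center}
\begin{tabular}{l|ccc}
&novice&expert&veteran\\\hline
novice&$1/4$&$3/4$&$1/2$\\
expert&$3/4$&$3/4$&$1/2$\\
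veteran&$1/2$&$1/2$&$1/2$
\end{tabular}
\end{center}

Match experts with novices, the remaining novices with veterans, and the remaining veterans with each other. Give experts the price $1/2$ and all others the price $1/4$. The slack is zero on the five pairs used and $1/4$ on the other four. So this flow is optimal and these five pairs form $\cE$. They are connected, so prices are unique up to the trivial shift.

An expert performs like a novice against experts and veterans, which are a novice's efficient partners. An expert's only efficient partner is a novice. Hence on each side the expert is a rival of the novice, and there are no other rivals. Only a match of two novices gives evidence against these rivals. Its divergence is $D=\frac12\log3$ for each member.

Let $x$ and $x'$ be the two variables for such matches. Program (\ref{eq:C}) minimizes $(x+x')/4$ subject to $(x+x')D\ge0.3$ and $\min\{x,x'\}D\ge0.3(1-\beta)$. Therefore
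\[
C(\beta)=\frac{3}{20\log3}\,\max\{1,\ 2(1-\beta)\}.
\]
The constant falls linearly from about $0.273$ at $\beta=0$ to about $0.137$ at $\beta=1/2$, and then stays there. In a large market, confirming the two sides separately costs twice the optimum.

\section{Conclusion}\label{sec:conc}
We have determined the optimal regret of matching while learning when both sides have hidden types. Shadow prices still give the cost of an experiment, as anticipated in \cite{jkk}. However, experiments must be planned jointly for the two sides, and the market size decides how much evidence can be shared. Our results do not cover infinitely many types, outcomes of probability zero, markets with $n<\log^4N$, or non-unique prices with $n<N^2$.

\section*{Appendix A -- Proof of Lemma \ref{lem:static}}
\begin{proof}
(a) For $u\in\cU$, summing over worker--client pairs gives $\sum\rho_i\rho_j\Delta^u_{ij}\le V(\rho)\le1$. So the slacks are bounded, and so are the normalized prices. The description of $\cU$ is complementary slackness. Every solvable linear program has a strictly complementary optimal pair \cite{gt}, and its dual part is the required $u^\circ$.

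(b) The normalized dual polyhedron contains no line. Hence $V(\xi)$ is the minimum of $\langle u,\xi\rangle$ over its finitely many vertices. A vertex that is not optimal at $\rho$ is not optimal near $\rho$, which gives the formula for $V$.

The optimal flows for $\xi$ solve a fixed linear system with right-hand side $(\xi,V(\xi))$. By Hoffman's bound \cite{hoffman}, nonempty solution sets of a fixed linear system are Lipschitz in the right-hand side, in Hausdorff distance. Since $V$ is Lipschitz, so is each $F_{ij}$. The remaining claims follow for small $\gamma$.

(c) If $k$ mimics $i$, then $w_{kj}=w_{ij}$ for $j\in\cE(i)$. Hence $\Delta^u_{kj}=u_k-u_i$ for all $j\in\cE(i)$ and $u\in\cU$. If label $i$ is valid for $k$, one such $j$ lies in $\cE(k)$, so $u_k=u_i$. Taking $u=u^\circ$ now gives $\cE(i)\subseteq\cE(k)$. Thus $(i,j)\in\cE$ implies $k\in\cE(j)$, and in the same way $\cE(j)\subseteq\cE(j')$.
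\end{proof}

\section*{Appendix B -- Proof of Lemma \ref{lem:C}}
\begin{proof}
(a) We have $\sum_jD_j(i,k)\ge D_{\min}$ for $k\ne i$, so a large constant vector is feasible. As $\cU$ is a polytope, (\ref{eq:C}) is a linear program whose right-hand side is affine and nonincreasing in $\beta$. This gives the stated shape. Variables indexed by $\cE$ have coefficient zero in every constraint, and can be set to zero.

(b) Let $x$ be optimal for $\beta=1$. The vector with entries $(x_{ij}+x_{ji})/2$ has the same cost and is feasible for $\beta=1/2$. Twice this vector is feasible for $\beta=0$.

(c) Without rivals, $x=0$ is feasible. With a rival, (\ref{eq:total}) forces a positive entry off $\cE$, where $\Delta^\circ>0$. Now suppose that the types $j$ on one side have no rivals. Replacing each $(x_{ij},x_{ji})$ by $(x_{ij}+x_{ji},0)$ turns a solution for $\beta=1$ into one for $\beta=0$ at the same cost.

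(d) At $\beta=0$, (\ref{eq:urgent}) implies (\ref{eq:total}). Since $\Psi$ is linear, the program separates over $i$.
\end{proof}

\section*{Appendix C -- Proof of Lemma \ref{lem:cal}}
\begin{proof}
The pairs of seats to be tested form a bipartite graph of maximum degree at most $K\log^2N$. By K\"onig's edge-coloring theorem, it is a union of that many matchings. Complete each to a perfect matching and repeat it $\lceil\log^2N\rceil$ times. This gives the bound on $T_0$.

Each group has at least $c\log^2N$ seats of each class $\sigma$. Each such seat independently holds an incumbent of type $i\in\sigma$ with probability at least $\pi_i/2$. So a given group misses a type with probability at most $Ke^{-c\log^2N}$. By Hoeffding's inequality, the same bound applies to the probability that a given estimated law is wrong. Since $n\le N^3$, with probability at least $1-N^{-2}$ every group contains every type and all estimates are correct.

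On this event the true types are an admissible labeling of the first group. Consider any admissible labeling. Two incumbents of the same type have the same laws against all opposite labels, and every label occurs. So they receive the same label. The labeling is therefore a function $\phi$ of the type. It is onto and it preserves classes and laws, so it is a symmetry. It can be found by merging agents with equal classes and equal estimated laws, and trying at most $\kappa!$ assignments.

Suppose a group is labeled by $\phi$. Since it contains every type, $\phi(i)$ is the only admissible label for a type-$i$ incumbent of the next group. The lemma follows by induction.
\end{proof}

\section*{Appendix D -- Proofs of Lemma \ref{lem:loss} and Theorem \ref{thm:lower}}
\begin{proof}[Proof of Lemma \ref{lem:loss}]
Every agent is matched, so
\[
\Gamma^u(t)-\mathrm{reg}(t)=\langle u,X(t)\rangle-V(X(t)).
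\]
This lies in $[0,Kn]$ by weak duality. By Lemma~\ref{lem:static}(b), it is at most $G(t)$ when $\|X(t)/n-\rho\|\le\gamma$. That event fails with probability at most $Ke^{-cn}\le N^{-2}$.

If $\cU$ is a single point, then $G(t)=0$. Otherwise $n\ge N^2$. Since $\langle u-u',\rho\rangle=0$ for $u,u'\in\cU$, we get $\E\,G(t)\le K\,\E\|X(t)-n\rho\|\le K\sqrt n\le Kn/N$.
\end{proof}

We use the Bretagnolle--Huber inequality \cite[Thm.~14.2]{ls}: for probability laws $\mu,\mu'$ and any event $B$,
\[
\mu(B^c)+\mu'(B)\ge\tfrac12e^{-\mathrm{KL}(\mu\|\mu')}.
\]

\begin{proof}[Proof of Theorem \ref{thm:lower}]
We may assume $R_T\le(C(0)+1)\log N$. Put $\Theta=nT/N$. Define $x_{ij}$ so that $x_{ij}\Theta\log N$ is the expected number of matches in $[1,T]$ whose younger member has type $i$ and whose older member has type $j$. In a tie, the worker counts as younger. Applying Lemma~\ref{lem:loss} to every $u\in\cU$ gives
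\begin{equation}\label{eq:psix}
\Psi(x)\log N\le R_T+K .
\end{equation}
We show that $x$ is almost feasible for (\ref{eq:C}). Fix $i$ and $k\in\cB(i)$, both of class $\sigma$.

(\textbf{One agent}) Condition on the phases. Let $\cA$ be the set of class-$\sigma$ agents whose first $N$ periods lie in $[1,T]$. Fix $a\in\cA$ and an integer $s\in[1,N]$. Let $g_a$ be the expected sum of $\Delta^\circ$ over the first $N$ matches of $a$.

Consider the joint law of the other agents' types, the policy's random bits, and all outcomes up to age $s$ of $a$. Call it $\mu$ when $a$ has type $i$ and $\mu'$ when $a$ has type $k$. Only the outcomes of $a$'s own matches have different conditional laws. So the chain rule gives
\[
\mathcal D_a\triangleq\mathrm{KL}(\mu\|\mu')=\sum_jD_j(i,k)\,\E_\mu M_j,
\]
where $M_j$ counts the type-$j$ partners in the first $s$ matches of $a$.

Let $B$ be the event $\sum_{j\in\cE(i)}M_j\ge s/2$. If $a$ has type $i$ and $B$ fails, at least $s/2$ of its matches are off $\cE$. The same holds if $a$ has type $k$ and $B$ occurs, because $\cE(i)\cap\cE(k)=\emptyset$. Hence $g_a\ge cs(\mu(B^c)+\mu'(B))\ge cse^{-\mathcal D_a}$. Using $\log g_a\le\log\log N+g_a/\log N$, we get
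\begin{equation}\label{eq:one}
\mathcal D_a\ge\log s-\log\log N-K-g_a/\log N .
\end{equation}

(\textbf{Averaging}) We have $\E|\cA|\le K\Theta$, and (\ref{eq:psix}) gives $\E\sum_{a\in\cA}g_a\le K\Theta\log N$. Let $\cA'\subseteq\cA$ be determined by the phases, and suppose that
\begin{equation}\label{eq:mass}
\pi_i\,\E|\cA'|\ge(\lambda_i-K/\log N)\Theta .
\end{equation}
Summing (\ref{eq:one}) then gives
\begin{equation}\label{eq:sum}
\pi_i\,\E\sum_{a\in\cA'}\mathcal D_a\ge\Theta(\lambda_i\log s-K\log\log N).
\end{equation}
The left side is the expected sum of $D_j(i,k)$ over the first $s$ matches of the type-$i$ agents in $\cA'$. Write $\zeta=\log\log N/\log N$.

(\textbf{Total evidence}) Take $\cA'=\cA$ and $s=N$. Here $\E|\cA|=n_\sigma(T-N+1)/(h_\sigma N)$, so (\ref{eq:mass}) holds. Then (\ref{eq:sum}) shows that $x$ satisfies (\ref{eq:total}) up to an error $K\zeta$.

(\textbf{Early evidence}) Take $s=\lfloor N/(n\log N)\rfloor$. If $s=0$, then $1-\beta\le\zeta$, and (\ref{eq:urgent}) holds up to $K\zeta$ trivially. Otherwise $\log s\ge(1-\beta)\log N-\log\log N-1$.

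Let $\cA'$ consist of those $a\in\cA$ whose arrival time differs by at least $s$ from that of every other agent. Given the arrival time of $a$, each other seat violates this with probability at most $2s/N$. The total is at most $4/\log N$, so (\ref{eq:mass}) holds again. An agent of $\cA'$ is the younger member of each of its first $s$ matches. So (\ref{eq:sum}) shows that $x$ satisfies (\ref{eq:urgent}) up to $K\zeta$.

Since $\sum_jD_j(i,k)\ge D_{\min}$, adding $K\zeta$ to every entry makes $x$ feasible. Thus $C(\beta)\le\Psi(x)+K\zeta$, and (\ref{eq:psix}) finishes the proof.
\end{proof}

\section*{Appendix E -- Proofs of Theorems \ref{thm:upper} and \ref{thm:bounded}}
We prove the two upper bounds together. We first show that label errors stay rare in every age group. We then bound the time an agent spends away from an ideal schedule, and finally convert that time into regret.

Assume that $(\log N)^{-1/4}\le\eta\le\eta_0$, where $\eta_0$ is small enough for the instance. If some type has a rival, assume also that $\eta=(\log N)^{-1/4}$. The constants $K,c$ do not depend on $\eta$. With $T=N^2$, we will show that
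\begin{equation}\label{eq:goal}
\frac{N}{nT}\sum_{t=1}^T\E\,\Gamma(t)\le(1+K\eta)C(\beta)\log N+K\eta^{-3}.
\end{equation}
All epochs have the same law, so this bounds $R$ by Lemma~\ref{lem:loss}.

We may assume $n\le N^3$. Indeed, $\Gamma(t)$ is additive over the markets into which a larger market is dealt. Each of these has size $n'\in[N^2,2N^2]$, so its $\beta$ is $1$. Its class sizes differ from $\nu_\sigma n'$ by at most $1+4/2+1=4$.

(\textbf{Conditioning}) Put $\delta=\eta^2$ and $m=nW/N$. Then $W\le N$ and $\delta^2m\ge\log^2N$. Consider the following properties of the arrivals during $[-N\max_\sigma h_\sigma,\,T]$.
\begin{itemize}
\item[(P1)] In every interval of $s\le W$ periods, the number of arrivals of each type $i$ is within $\delta m$ of $\lambda_ins/N$.
\item[(P2)] If $n\ge N^2$, at most $(1+\delta)\lambda_in/N$ agents of type $i$ arrive in any one period.
\end{itemize}
Each count is binomial with parameters $n_\sigma$ and $\pi_is/(h_\sigma N)$. Chernoff's bound and a union bound show that both properties hold with probability at least $1-N^{-2}$.

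Summing (P1) over a lifetime gives $\|X(t)-n\rho\|\le K\delta n$. Also, $W\ge\log^5N$ and $\delta\ge1/\log N$. So (P1) implies
\begin{itemize}
\item[(P3)] Any interval of $O(\log^4N)$ periods has at most $K\delta m$ arrivals.
\end{itemize}

Condition on all phases and types, and on the calibration history. Suppose that (P1), (P2) and the conclusion of Lemma~\ref{lem:cal} hold. Renaming the true types by the symmetry $\phi$ permutes $\pi$ and the prices, but changes none of $P$, $C(\beta)$, $\Gamma(t)$ and $G(t)$. There are finitely many symmetries, so we may assume that incumbents have correct labels.

By (P3) there are at most $K\delta m$ strays, so $\|\hat\rho-\rho\|\le K\delta$. Since $K\delta<\eta\le\gamma$, Lemma~\ref{lem:static} shows that the planning step finds the true $\cE$, $\cU$ and $\cB(i)$. Scaling a minimizer for $\lambda$ gives
\begin{equation}\label{eq:xhat}
\Psi(\hat x)\le(1+K\delta)C(\beta).
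\end{equation}
As $\hat x$ vanishes on $\cE$, it is bounded by $K$. So $Q,r\le K\log N$, and $Q=r=0$ if there are no rivals. Let $\cF_t$ be the history through period $t$, including everything conditioned on.

(\textbf{Stopping}) A newcomer becomes \emph{faulty} when one of its trials with a wrong label survives screening, or one with the correct label is rejected. Divide the arrival times into consecutive intervals of length $W$. A \emph{block} is the set of newcomers on one side who arrive in one such interval.

An \emph{overflow} occurs when some block has at least $\lceil\delta m\rceil$ faulty members. Let $\tau$ be the period in which this first happens, or $T$ if it does not happen in the epoch. An agent is \emph{mislabeled} if its label differs from its type.

\begin{lemma}\label{lem:order}
In each period $t$ with $T_0<t\le\tau$, the following hold given $\cF_{t-1}$.

(a) The queue of label $j$ has size within $K\delta m$ of $\lambda_jm$. All probes are served. The label counts $n\xi$ in step (c) satisfy $\|\xi-\rho\|\le\gamma$.

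(b) Given also the flow, any place filled by a random draw receives a mislabeled agent with probability at most $K\delta$.

(c) For $j\in\cE(i)$, a non-probing agent with label $i$ gets a monitored match with label $j$ with probability at least $c$.

(d) Let $\cS$ be a set of at most $\lceil\delta m\rceil$ agents on one side. Condition also on the flow and on all draws from that side. The monitored matches of $\cS$ and their outcomes can be revealed one at a time, so that each partner is mislabeled with conditional probability at most $K\delta$. $\Diamond$
\end{lemma}
\begin{proof}See Appendix F.\end{proof}

\begin{lemma}\label{lem:overflow}
An overflow occurs with probability at most $N^{-2}$. $\Diamond$
\end{lemma}
\begin{proof}See Appendix G.\end{proof}

In the \emph{ideal schedule}, every newcomer makes the planned probes of its true type at the prescribed ages, and there are no other probes. An agent scheduled to probe is \emph{on plan} if it has the correct label and makes that probe. Any other agent is on plan if it has a valid label and does not probe.

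\begin{lemma}\label{lem:off}
The expected number of periods $t\le\tau$ in which a given newcomer is off plan is at most $K\eta^{-3}$. $\Diamond$
\end{lemma}
\begin{proof}See Appendix H.\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:upper} and \ref{thm:bounded}]
(\textbf{One period}) Let $T_0<t\le\tau$. Let $z_{ij}(t)$ count the probes of label $j$ by agents with label $i$, and let $z^\circ(t)$ be the ideal counts. Let $\Omega(t)$ be the number of off-plan agents and $\hat X(t)$ the vector of label counts. Then $\|z(t)-z^\circ(t)\|\le K\Omega(t)$.

Let $\hat\Gamma(t)$ be the sum of $\Delta^\circ$ over all matches, evaluated at the labels. By Lemmas~\ref{lem:static}(b) and \ref{lem:order}(a), some $u\in\cU$ is dual optimal in step (c). All label pairs used in that step have $\Delta^u=0$. Hence
\begin{align*}
\hat\Gamma(t)&=\sum_{(i,j)}z_{ij}(t)\Delta^u_{ij}+\langle u^\circ-u,\hat X(t)\rangle\\
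&\le\Psi(z^\circ(t))+G(t)+K\Omega(t).
\end{align*}
The inequality uses Lemma~\ref{lem:static}(c), by which a valid label has the same price as the true type.

We now compare $\Gamma(t)$ with $\hat\Gamma(t)$. At most $\Omega(t)$ matches contain an off-plan agent. Consider any other match. If its label pair is in $\cE$, so is its type pair, by Lemma~\ref{lem:static}(c). There are at most $K\hat\Gamma(t)$ matches with label pair off $\cE$. In these, types and labels can differ only through a randomly drawn member, since an on-plan prober has the correct label. Lemma~\ref{lem:order}(b) therefore gives
\begin{equation}\label{eq:period}
\E[\Gamma(t)\mid\cF_{t-1}]\le(1+K\delta)\Psi(z^\circ(t))+KG(t)+K\Omega(t).
\end{equation}

(\textbf{Summing}) Put $v_{ij}=\lambda_iq_{ij}$. If $\cU$ is a single point, then $\Psi$ is linear, and (P1) gives $\sum_tz^\circ(t)\le(1+K\delta)(nT/N)v$. If $n\ge N^2$, then (P2) gives $z^\circ(t)\le(1+\delta)(n/N)v$ for every $t$. In both cases, (\ref{eq:xhat}) yields
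\begin{align*}
\frac{N}{nT}\sum_t\Psi(z^\circ(t))&\le(1+K\delta)\Psi(v)\\
&\le(1+K\eta)C(\beta)\log N+K .
\end{align*}

There are at most $KnT/N$ newcomers. Incumbents are always on plan, and the strays stay for at most $KnN=KnT/N$ periods in total. So Lemma~\ref{lem:off} gives
\[
\E\sum_{T_0<t\le\tau}\Omega(t)\le K\eta^{-3}nT/N .
\]

Now sum (\ref{eq:period}) and remove the conditioning. The terms $G(t)$ contribute at most $KnT/N$ by Lemma~\ref{lem:loss}. We always have $\Gamma(t)\le Kn$, so calibration contributes at most $KnT_0$. The excluded events and overflow have total probability at most $3N^{-2}$, and contribute at most $Kn$. This proves (\ref{eq:goal}), and with it both upper bounds.

(\textbf{Converse in Theorem \ref{thm:bounded}}) The type of an arriving agent is independent of the type of its first partner. No partner type is efficient for all of $\sigma$, so the first match of a class-$\sigma$ agent has expected slack at least $c$. Hence $\E\,\Gamma(t)\ge cn/N$. Lemma~\ref{lem:loss} with $G(t)=0$ gives $R\ge c-K/N$.
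\end{proof}

\section*{Appendix F -- Proof of Lemma \ref{lem:order}}
\begin{proof}
(a) Consider a newcomer that is not faulty. Each of its wrong trials is rejected during screening, which lasts at most $\kappa L_1$ periods. So its first correct trial finishes screening by age $A$ and is regular. The agent can therefore be mislabeled only at ages up to $A$. It probes only at ages up to $A+Q$ or in $(W,W+\kappa r]$. By (P3), at most $K\delta m$ agents have these ages.

At the start of period $t$, each block has at most $\delta m$ faulty members. The agents present meet at most $KN/W$ blocks, and there are at most $K\delta m$ strays. So at most $K\delta n$ agents are mislabeled or probing.

The agents on one side with ages in $(A+Q,W]$ meet at most two blocks. Apart from faulty agents and strays, each is in the queue of its true type. By (P1) and (P3), the queue of label $j$ has the stated size and at most $K\delta m$ mislabeled members.

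Planned probes are made only at ages in $(A,A+Q]$, so there are at most $K\delta m$ of them in the period. For small $\eta_0$, all probes are thus served and $\|\xi-\rho\|\le K\delta\le\gamma$.

(b) Each draw in step (a) is uniform over at least $cm$ agents, of whom at most $K\delta m$ are mislabeled. Each draw in step (b) is uniform over at least $cn$ agents, of whom at most $K\delta n$ are mislabeled. The latter also holds for each place in step (c), given the first two steps.

(c) The agent reaches step (c) with probability at least $1-K\delta$. Independently, the pair $(i,j)$ is chosen with probability at least $\kappa^{-2}$. In that case $f_{ij}\ge\gamma n$ by Lemma~\ref{lem:static}(b), so the agent fills one of these places with probability at least $\gamma$.

(d) The label counts in step (c) are determined by $\cF_{t-1}$. Given the flow, the draws from the two sides are independent. The conditioning fixes which members of $\cS$ have monitored matches, and their partners' labels.

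Reveal the draws from the other side in order: all of step (a), all of step (b), and then the places of step (c) that face $\cS$. Reveal each outcome together with its draw. The bounds in (b) apply at every stage, because $|\cS|\le2\delta n$.
\end{proof}

\section*{Appendix G -- Proof of Lemma \ref{lem:overflow}}
In this appendix and the next, all processes are stopped at $\tau$, and all events refer to periods up to $\tau$.

\begin{proof}
Consider a trial with label $i$ and a monitored match with label $j$. If $D_j(i,k)=0$, the match changes neither $S_k$ nor $J_k$. Otherwise $D_j(i,k)\ge D_{\min}$. The function $\ell_{jk}$ is bounded, and by Lemma~\ref{lem:order}(d) the partner has type $j$ with conditional probability at least $1-K\delta$.

(\textbf{Wrong label}) Suppose the agent has type $k\ne i$. Against a partner of type $j$, the variable $e^{\ell_{jk}}$ has mean one. So its conditional mean is at most $1+K\eta^2\le e^{\eta D_{\min}}$. Hence
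\[
U\triangleq\exp(S_k-\eta J_k)
\]
is a supermartingale. While the trial survives, (\ref{eq:reject}) fails, and so
\begin{equation}\label{eq:U}
\log U\ge(1-2\eta)J_k-L .
\end{equation}
By the maximal inequality, given the history at the start of the trial,
\begin{equation}\label{eq:survive}
\Pr\{\text{it survives with }J_k\ge s\}\le e^{L-(1-2\eta)s}.
\end{equation}
Screening adds at least $L_1D_{\min}$ to $J_k$. Since $L_1\ge L/\eta$, a wrong trial that survives screening has $U\ge e^{1/\eta}$.

(\textbf{Correct label}) Suppose the agent has type $i$, and fix $k\ne i$. When $D_j(i,k)>0$, the increment $Y=\ell_{jk}-(1-\eta)D_j(i,k)$ is bounded. Its conditional mean is at least $\eta D_{\min}-K\delta\ge\eta D_{\min}/2$. For a small constant $c_0\in(0,1]$, it follows that
\[
\E\,e^{-c_0\eta Y}\le1-c_0\eta^2D_{\min}/2+Kc_0^2\eta^2\le1 .
\]
So $\exp(-c_0\eta(S_k-(1-\eta)J_k))$ is a supermartingale. If $k$ causes a rejection, it reaches $e^{c_0/\eta}$. Put
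\[
\varepsilon\triangleq2\kappa e^{-c_0/\eta}.
\]
Given the history at its start, a correct trial is rejected with probability at most $\varepsilon$.

(\textbf{Many agents}) An agent that becomes faulty does so in its first correct trial or earlier. It therefore has a fixed list of at most $2\kappa$ of the above supermartingales, one of which must reach $e^{c_0/\eta}$. Set each equal to $1$ before its trial. Stop it when it reaches that level or its trial ends.

Let $\cS$ be a set of at most $\lceil\delta m\rceil$ newcomers on one side, and choose one process for each member. In the order of Lemma~\ref{lem:order}(d), each revealed match changes only one factor. So the product of the chosen processes is a supermartingale. Markov's inequality and a union bound over the choices give
\begin{equation}\label{eq:faulty}
\Pr\{\text{all members of }\cS\text{ become faulty}\}\le\varepsilon^{|\cS|}.
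\end{equation}
There are at most $2T$ blocks, each with at most $Km$ members. For small $\eta_0$, the overflow probability is thus at most
\[
2T\,(K\varepsilon/\delta)^{\lceil\delta m\rceil}\le2T\,2^{-\delta m}\le N^{-2}.\qedhere
\]
\end{proof}

\section*{Appendix H -- Proof of Lemma \ref{lem:off}}
\begin{proof}
Fix a newcomer $a$. If rivals exist, then $\eta=(\log N)^{-1/4}$, and so $\varepsilon\log^5N\le K$. In every case, $\varepsilon(Q+r)\le K$. We first analyze the checkpoint, which matters only when rivals exist.

(\textbf{Probes served}) Consider a regular trial of $a$ with label $i$, during the periods in which it is in the queue. Let $H(t)$ be the size of that queue. Let $b_j(t)$ count the planned probes of label $i$ made by correctly labeled agents of type $j$. Let $b'(t)$ count those made by mislabeled agents. Given $\cF_{t-1}$, agent $a$ serves a probe of these kinds with probability $b_j(t)/H(t)$ and $b'(t)/H(t)$, respectively.

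The probers arrive within one interval of length at most $W$, and each makes at most $Q$ planned probes. A mislabeled one is faulty. By (P1) and Lemma~\ref{lem:order}(a),
\begin{equation}\label{eq:bup}
\sum_t\frac{b_j(t)}{H(t)}\le K\log N,\qquad\sum_t\frac{b'(t)}{H(t)}\le K\delta\log N .
\end{equation}

Suppose the trial reaches its checkpoint. Consider the type-$j$ agents who arrive between $Q$ and $W-A-Q$ periods after $a$ and are not faulty at the start of period $\tau$. There are at least $(\lambda_j-K\delta)m$ of them. Each makes all of its $q_{ji}$ probes while $a$ is in the queue. Hence
\begin{equation}\label{eq:blow}
\sum_t\frac{b_j(t)}{H(t)}\ge\frac{\lambda_j}{\lambda_i}q_{ji}-K\delta\log N .
\end{equation}

(\textbf{A correct label usually passes}) Let $a$ have type $i$, and let $k\in\cB(i)$. A correctly labeled type-$j$ prober adds a term of mean $D_j(i,k)$ to $Z_k$, and a mislabeled one adds at least $-K$. Put
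\[
I'_k=\sum_j\frac{\lambda_j}{\lambda_i}q_{ji}D_j(i,k).
\]
If the checkpoint is reached, (\ref{eq:bup}) and (\ref{eq:blow}) show that the conditional means of the increments of $Z_k$ sum to at least $I'_k-K\delta\log N$. Constraint (\ref{eq:total}) for $\hat x$ gives
\[
I_k+I'_k\ge(1-K\delta)(1+4\eta)\log N .
\]
Now $(1-2\eta)(1+4\eta)=1+2\eta-8\eta^2$ and $\delta=\eta^2$. So (\ref{eq:check}) can fail only if the martingale part of $Z_k$ is below $-\frac\eta2\log N$. By (\ref{eq:bup}), that martingale has variance at most $K\log N$. Chebyshev's inequality gives
\begin{equation}\label{eq:fail}
\Pr\{\text{the trial fails its checkpoint}\}\le\frac{K}{\eta^2\log N}.
\end{equation}

(\textbf{A rival rarely passes}) Let $a$ have type $k\in\cB(i)$. Serving a correctly labeled prober multiplies $e^{Z_k}$ by a factor of mean one. Serving a mislabeled one multiplies it by at most $K$. No match changes both $U$ and $Z_k$. Hence
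\[
U\exp\Big(Z_k-K\sum_t\frac{b'(t)}{H(t)}\Big)
\]
is a supermartingale that starts at $1$.

At the checkpoint we have $J_k\ge L_1D_{\min}+I_k$, so (\ref{eq:U}) gives $\log U\ge(1-2\eta)I_k$. If (\ref{eq:check}) holds, then by (\ref{eq:bup}) the supermartingale is at least $N^{1+\eta-K\delta}\ge N$. So, given the history at its start, the trial passes with probability at most $1/N$.

(\textbf{Counting}) Let $M$ be the number of trials of $a$, and let $M_0$ be the number of rejected correct trials. Then $M\le\kappa(1+M_0)$ and $\Pr\{M_0\ge s\}\le\varepsilon^s$. Together with (\ref{eq:faulty}), this gives
\[
\E M\le2\kappa,\qquad\E[M\,1_{\{a\text{ becomes faulty}\}}]\le3\kappa\varepsilon .
\]
Every off-plan period of $a$ falls under one of five cases.

1) \emph{The age is at most $A$, or the agent is screening.} The expected number of these periods is at most $A+\kappa L_1\E M\le K\eta^{-3}$.

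2) \emph{The agent becomes faulty, and it is in an audit or has age in $(A,A+Q]$.} The expected number is at most $3\kappa^2\varepsilon r+\varepsilon Q\le K$.

3) \emph{The agent does not become faulty, and it is in an audit.} Its first correct trial then failed the checkpoint. By (\ref{eq:fail}), the expected number is at most $K\eta^{-2}$.

4) \emph{The agent does not probe, and its type $k$ does not mimic its label $i$.} Then $D_j(i,k)>0$ for some $j\in\cE(i)$. Let $M'$ count the monitored matches of this trial that increase $J_k$. By (\ref{eq:survive}), $\Pr\{M'>s\}\le e^{L-sD_{\min}/2}$, so $\E M'\le KL$. By Lemma~\ref{lem:order}(c), each non-probing period increases $M'$ with probability at least $c$. So each such trial has at most $KL$ of these periods in expectation.

5) \emph{The agent is older than $A$ and does not probe, and its type $k$ is a rival of its label $i$.} A trial that survives an audit has $J_k\ge(L_1+r)D_{\min}$. By (\ref{eq:survive}), this has probability at most $1/N$. Passing the checkpoint also has probability at most $1/N$. Lifetimes are at most $KN$, so these two events contribute at most $K$ per trial.

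In the remaining situation the trial is regular, the age is at most $W$, and the trial has survived all its planned probes. Constraint (\ref{eq:urgent}) for $\hat x$ gives $(1-2\eta)I_k\ge(1-\beta)\log N$. By (\ref{eq:survive}) with $s=L_1D_{\min}+I_k$, the probability of this is at most $\varepsilon N^{\beta-1}$. Since $W\le2N^{1-\beta}\log^5N$, the contribution is at most $2\varepsilon\log^5N\le K$ per trial.

The bounds in cases 4 and 5 hold given the history at the start of the trial, and $\E M\le2\kappa$. Adding the five cases gives $K\eta^{-3}$.
\end{proof}

\end{document}
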